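\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Identifiability of Hawkes Networks from Integrated Cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
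\maketitle

\begin{abstract}
We study multivariate Hawkes processes, which model streams of events that trigger one another. The branching matrix of such a process defines a directed causal graph, possibly with cycles. A well-known method of Achab et al.\ estimates this matrix from the integrated cumulants of order at most three, and its consistency rests on the hypothesis that these cumulants determine the matrix. We find the exact order of cumulants that is needed. For every stable Hawkes process with positive baseline rates, we prove that the integrated cumulants of order at most four determine the baseline rates, the branching matrix and the graph, with no genericity assumption. Order three is not enough in any dimension $d\geq 3$, because a directed cycle can be indistinguishable from its reversal. We show, however, that for \emph{every} branching matrix order three suffices at generic baseline rates. Finally, we compute the rank of the fourth-order Jacobian at every parameter and deduce that the network can be estimated consistently from binned counts with noisy time stamps.
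\end{abstract}

\section{Introduction}

Hawkes processes \cite{Hawkes} are a standard model for interacting events in seismology \cite{Ogata}, neuroscience \cite{Pernice} and finance \cite{BMM}. A $d$-dimensional Hawkes process is a point process $N=(N_1,\dots,N_d)$ on the real line in which events of type $i$ occur with intensity
\begin{equation}\label{eq:hawkes}
\lambda_i(t)=\mu_i+\sum_{j=1}^d\int_{(-\infty,t)}\phi_{ij}(t-s)\,N_j(ds).
\end{equation}
Here $\mu_i>0$ is the \emph{baseline rate} and the kernels $\phi_{ij}\geq0$ are integrable. The numbers $g_{ij}=\int_0^\infty\phi_{ij}(s)\,ds$ form the \emph{branching matrix} $G$. If its spectral radius $\rho(G)$ is less than one, then \eqref{eq:hawkes} has a stationary version, and this is the process we consider.

The branching matrix defines a directed graph on $[d]=\{1,\dots,d\}$, with an edge $j\to i$ whenever $g_{ij}>0$. Cycles and self-loops are allowed. The weight $g_{ij}$ is the mean number of events of type $i$ directly triggered by one event of type $j$, and the graph is the Granger causality graph of the process \cite{EDD}.

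If exact event times are available, the kernels can be recovered from the covariance at all time lags \cite{BacryMuzy}. In many applications, however, events are only counted in bins \cite{CheyssonLang} or are recorded with random delays \cite{Trouleau}. One then turns to the \emph{integrated cumulants}
\begin{equation}\label{eq:Kn}
K_n=\lim_{T\to\infty}\frac1T\cum_n\bigl(N((0,T])\bigr),\qquad n\geq1 .
\end{equation}
These symmetric tensors depend only on $(\mu,G)$ \cite{JHR}, and they are unaffected by binning and by random delays. They retain nothing about the order in which events occur. The question is whether they still determine the network.

The mean $K_1$ and the covariance $K_2$ do not. Achab, Bacry, Ga\"iffas, Mastromatteo and Muzy \cite{Achab} therefore proposed to use $K_3$ as well. Their estimator, known as NPHC, has been applied to order books \cite{ABMR}, and the same approach has been proposed for noisy time stamps \cite{Trouleau}. They assert that $K_3$ fixes $G$ uniquely, on the basis of a count of equations and a symmetry heuristic, and their consistency theorem takes identifiability as its first hypothesis. To our knowledge, it has remained open whether this assertion is true, and whether any fixed order of integrated cumulants suffices in all dimensions. The closest result is due to Jung and Lee \cite{JungLee}, who prove generic \emph{local} identifiability from $K_1,K_2,K_3$ for $d=2$ and $d=3$, in a larger model with a latent common signal. Ren, Wang and Huang \cite{RWH} use cumulants of time-resolved observations to study latent point processes, under the assumption that an associated ideal is zero-dimensional.

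Our approach follows Recke, Lumpp, Kushnerchuk, Oldekop, Li, Coons and Robeva \cite{Recke}, who consider a single snapshot of a stationary vector autoregression. Their key idea is that stationarity imposes a recursion on the cumulants of every order. The recursion is much simpler than its solution, and its instances of orders three and four reveal the interaction matrix that the covariance hides. They obtain generic identifiability for acyclic graphs with self-loops and local identifiability for cyclic ones. Related results are known for continuous Lyapunov models \cite{ReckeHansen} and for unknown acyclic graphs \cite{LuoRobeva}. These results rely on noise with diagonal cumulant tensors. They do not apply to \eqref{eq:hawkes}, where the noise level of each coordinate is driven by the others. We show that the idea survives if the stationarity recursion is read through a Legendre transform, after which each vertex again contributes one explicit term.

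Our main result, Theorem~\ref{thm:global}, states that $K_1,K_2,K_3,K_4$ determine $(\mu,G)$ at every point of the parameter space. The graph need not be known, sparse or acyclic. Example~\ref{ex:cycle} shows that $K_4$ cannot be dropped for any $d\geq3$, so the assertion of \cite{Achab} is false in general. Theorem~\ref{thm:generic} shows that it is true for every $G$ once $\mu$ avoids a proper algebraic set.

The paper proceeds as follows. Section~\ref{sec:prelim} recalls the cumulant recursion and fixes our notions of identifiability. Section~\ref{sec:legendre} derives the parametrization on which all proofs are based. We prove global identifiability from order four in Section~\ref{sec:global} and treat order three in Section~\ref{sec:generic}. Section~\ref{sec:jacobian} describes the singularities of the Jacobian, and Section~\ref{sec:binned} gives the consequences for binned data. The longer proofs are collected in the appendices.

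\section{Preliminaries}\label{sec:prelim}

This section contains known facts and definitions. We write $\one$ for the all-ones vector, $e_j$ for the $j$th unit vector and $I$ for the identity matrix. Inequalities between vectors or matrices are entrywise.

\subsection{Integrated Cumulants and the Branching Recursion}

We use the cluster representation of Hawkes and Oakes \cite{HawkesOakes}. Immigrants of type $j$ arrive according to a Poisson process of rate $\mu_j$. Every event of type $j$, at time $s$ say, independently produces children of type $i$ according to a Poisson process of intensity $\phi_{ij}(\cdot-s)$. The process $N$ consists of all immigrants and their descendants. Let $Z^{(j)}\in\mathbb N^d$ count, by type, the events in the cluster of one immigrant of type $j$, including the immigrant itself.

The following proposition is standard; see \cite{JHR,KLM} for the cumulants and the recursion and \cite{Trouleau} for the invariance under shifts. We include a proof in Appendix~\ref{app:prelim}.

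\begin{proposition}\label{prop:recursion}
The functions $\xi_j(\theta)=\E\exp(\theta\cdot Z^{(j)})$ are finite near $\theta=0$ and satisfy
\begin{equation}\label{eq:recursion}
\log\xi_j=\theta_j+\sum_{i=1}^d g_{ij}(\xi_i-1).
\end{equation}
The limit \eqref{eq:Kn} exists and equals $\sum_j\mu_j\E[(Z^{(j)})^{\otimes n}]$, which is the $n$th derivative at $0$ of
\[
\kappa(\theta)=\sum_{j=1}^d\mu_j(\xi_j(\theta)-1).
\]
The limit is unchanged if every event is shifted by an independent random time whose law depends only on its type.
\end{proposition}

In particular, the vector of mean intensities is $\Lambda:=K_1=(I-G)^{-1}\mu>0$. Equation \eqref{eq:recursion} plays the role that the higher-order Lyapunov equations play in \cite{Recke}.

\subsection{Identifiability}

The parameter space and the \emph{$n$th-order cumulant map} are
\[
\Theta=\{(\mu,G)\in\R^d\times\R^{d\times d}:\mu>0,\ G\geq0,\ \rho(G)<1\},\qquad
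\varphi_{\leq n}(\mu,G)=(K_1,\dots,K_n).
\]

\begin{definition}
A point $\vartheta\in\Theta$ is \emph{identifiable at order $n$} if no other point of $\Theta$ has the same image under $\varphi_{\leq n}$. The model is \emph{globally identifiable at order $n$} if every point of $\Theta$ is identifiable at order $n$.
\end{definition}

The competing parameters range over all of $\Theta$, and hence over all graphs. Identifiability in this sense therefore includes identifiability of the graph.

\section{Legendre Parametrization}\label{sec:legendre}

Solving \eqref{eq:recursion} expresses $K_n$ as a sum over trees, with a factor involving $(I-G)^{-1}$ on every branch \cite{JHR}. In this section we replace the cumulants by equivalent data in which no inverse appears.

Let $L=\diag(\Lambda)$ and $P=L^{-1}GL$. Since $\Lambda=\mu+G\Lambda$, we have
\begin{equation}\label{eq:pi}
\pi_i:=1-\sum_jP_{ij}=\frac{\mu_i}{\Lambda_i}>0 .
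\end{equation}
The map $(\mu,G)\mapsto(\Lambda,P)$ is a bijection from $\Theta$ onto the set of pairs in which $\Lambda>0$ and $P$ is nonnegative with all row sums less than one. It is smooth and rational in both directions. For $k\geq2$, define
\begin{equation}\label{eq:Fk}
B_k(a,b)=a^k-b^k-kb^{k-1}(a-b),\qquad
F_k(u)=\sum_{i=1}^d\Lambda_i\,B_k\bigl(u_i,(Pu)_i\bigr).
\end{equation}
Thus $F_k$ is a form of degree $k$ in $u\in\R^d$, and its $i$th term involves only the edges into vertex $i$. We will use the identities
\begin{equation}\label{eq:Bids}
B_2=(a-b)^2,\qquad B_3=(a-b)^2(a+2b),\qquad \frac{\partial B_k}{\partial b}=-k(k-1)\,b^{k-2}(a-b).
\end{equation}

\begin{proposition}\label{prop:legendre}
For each $n\geq2$, the tuples $(K_1,\dots,K_n)$ and $(\Lambda,F_2,\dots,F_n)$ determine each other. They are related by mutually inverse rational maps that do not depend on the parameters and are regular at all tuples arising from $\Theta$.
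\end{proposition}

\begin{proof}
We work near $\theta=0$ and write $\nu=\nabla\kappa(\theta)$. Differentiating \eqref{eq:recursion} gives $d\theta=(\diag(\xi)^{-1}-G^T)\,d\xi$, where the matrix is invertible because it equals $I-G^T$ at $\theta=0$. Since $\nu\cdot d\theta=d\kappa=\mu\cdot d\xi$, we obtain $(\diag(\xi)^{-1}-G)\nu=\mu$, that is,
\[
\xi_i=\frac{\nu_i}{\ell_i},\qquad\text{where }\ell=\mu+G\nu .
\]
By \eqref{eq:recursion}, $\theta$ is then an analytic function of $\nu$. Hence $\nabla\kappa$ is a local diffeomorphism, and its inverse is the gradient of the Legendre transform
\begin{equation}\label{eq:rate}
J(\nu)=\theta\cdot\nu-\kappa(\theta)=\sum_i\nu_i\log\xi_i-(\xi-\one)\cdot\ell
=\sum_i\Bigl(\nu_i\log\frac{\nu_i}{\ell_i}-\nu_i+\ell_i\Bigr).
\end{equation}
Put $\nu=\Lambda+Lu$ and $v=Pu$, so that $\ell=\Lambda+Lv$. The $i$th summand of \eqref{eq:rate} equals $\Lambda_i[h(u_i)-h(v_i)-h'(v_i)(u_i-v_i)]$, where
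\[
h(s)=(1+s)\log(1+s)-s=\sum_{k\geq2}\frac{(-1)^k}{k(k-1)}s^k .
\]
Therefore $J(\Lambda+Lu)=\sum_{k\geq2}\frac{(-1)^k}{k(k-1)}F_k(u)$. Finally, the Taylor polynomials of degree $n-1$ of the mutually inverse maps $\nabla\kappa$ and $\nabla J$ determine each other by inversion of power series. The resulting formulas are rational, and their denominators are powers of the determinant of the linear part.
\end{proof}

For $d=1$, formula \eqref{eq:rate} is the large deviation rate function of Bordenave and Torrisi \cite{BT}; the multivariate Legendre transform appears in \cite{KLM}. We need only its Taylor expansion.

\begin{example}\label{ex:two}
Consider the graph with edges $1\to1$ and $1\to2$, and let $g_{11}=\frac15$, $g_{21}=\frac35$ and $\mu=(\frac45,\frac25)$. Then $\Lambda=\one$, $P=G$, and
\[
F_2=u_1^2-\tfrac65u_1u_2+u_2^2,\qquad
F_3=\tfrac{166}{125}u_1^3-\tfrac{27}{25}u_1^2u_2+u_2^3 .
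\]
Exchanging the two vertices preserves $\Lambda$ and $F_2$. So the direction of the edge is not identifiable at order two. The form $F_3$ distinguishes the two directions.
\end{example}

\section{Global Identifiability}\label{sec:global}

In this section we determine the smallest order at which the model is globally identifiable. Section~\ref{sec:nonid} gives the lower bound and Section~\ref{sec:four} the matching upper bound.

\subsection{Nonidentifiable Networks at Order Three}\label{sec:nonid}

Example~\ref{ex:two} suggests that the third cumulant always orients the edges. The next example shows that it does not.

\begin{example}\label{ex:cycle}
Let $d\geq3$ and read indices modulo $d$. For $0<s<\frac14$, put
\[
t=\frac{2s(1-s)}{1-2s},\qquad (Gu)_i=su_i+tu_{i+1},\qquad \mu=(1-s-t)\one .
\]
The condition $s<\frac14$ gives $s+t<1$. So $(\mu,G)$ and $(\mu,G^T)$ are distinct points of $\Theta$, both with $\Lambda=\one$. For $(\mu,G)$, expanding \eqref{eq:Fk} gives
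\begin{align*}
F_2&=\bigl((1-s)^2+t^2\bigr)\sum_iu_i^2-2t(1-s)\sum_iu_iu_{i+1},\\
F_3&=(1-3s^2+2s^3+2t^3)\sum_iu_i^3-6st(1-s)\sum_iu_i^2u_{i+1}-3t^2(1-2s)\sum_iu_iu_{i+1}^2 .
\end{align*}
By the choice of $t$, the last two coefficients are equal. Both forms are thus invariant under the relabeling $i\mapsto-i$, which turns $G$ into $G^T$. By Proposition~\ref{prop:legendre},
\[
\varphi_{\leq3}(\mu,G)=\varphi_{\leq3}(\mu,G^T).
\]
Apart from self-loops, the two graphs have no edge in common. Figure~\ref{fig:cycles} shows the case $d=3$, $s=\frac16$. Since $G$ has spectral norm $s+t<1$, these processes satisfy the stability condition of \cite{Achab} and violate its identification hypothesis.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \x/\n in {0/a,6/b}{
  \node[circle,draw] (\n1) at (\x+1.1,1.7) {1};
  \node[circle,draw] (\n2) at (\x,0) {2};
  \node[circle,draw] (\n3) at (\x+2.2,0) {3};
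  \draw[->] (\n1) edge[loop above] (\n1);
  \draw[->] (\n2) edge[loop left] (\n2);
  \draw[->] (\n3) edge[loop right] (\n3);
}
\draw[->] (a2)--(a1); \draw[->] (a3)--(a2); \draw[->] (a1)--(a3);
\draw[->] (b1)--(b2); \draw[->] (b2)--(b3); \draw[->] (b3)--(b1);
\end{tikzpicture}
\caption{Two networks with the same $K_1$, $K_2$ and $K_3$. Self-loops have weight $1/6$. All other weights and all baseline rates equal $5/12$.}
\label{fig:cycles}
\end{figure}

\subsection{Identifiability of All Networks at Order Four}\label{sec:four}

One further cumulant removes every ambiguity.

\begin{theorem}\label{thm:global}
For every $d\geq1$, the map $\varphi_{\leq4}$ is injective on $\Theta$. That is, the integrated cumulants of order at most four determine the baseline rates, the branching matrix and the graph.
\end{theorem}

We reduce the theorem to a statement about polynomial interpolation. Let $\Pol_k$ denote the space of real polynomials on $\R^d$ of degree at most $k$.

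\begin{lemma}\label{lem:interp}
Let $S\subseteq[d]$ be nonempty. For each $i\in S$, let $p_i\neq q_i$ be points of $\R^d$ and let $a_i,b_i$ be nonzero real numbers. Let $X=\bigcup_{i\in S}\{p_i,q_i\}$. Then there is no $\gamma\in\R^X$ such that
\begin{equation}\label{eq:relation}
\sum_{i\in S}\bigl(a_i\,\partial_i\psi(p_i)+b_i\,\partial_i\psi(q_i)\bigr)=\sum_{x\in X}\gamma(x)\psi(x)
\qquad\text{for all }\psi\in\Pol_4 .
\end{equation}
\end{lemma}

No general position is assumed. Points with different indices may coincide, and arbitrarily many points may lie on a line. The proof, in Appendix~\ref{app:global}, applies \eqref{eq:relation} to products of two quadratics. This shows that the values and derivatives of quadratics on $X$ form an isotropic subspace for a nondegenerate bilinear form, which bounds the dimension of that subspace. Duality of this kind is familiar from Cayley--Bacharach theory \cite{EGH}. We then construct more independent quadratics than the bound allows.

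\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that two points of $\Theta$ have the same image. By Proposition~\ref{prop:legendre}, they correspond to pairs $(\Lambda,P)$ and $(\Lambda,Q)$ with the same forms $F_2,F_3,F_4$. Define $\pi_i>0$ from $P$ by \eqref{eq:pi}, and define $\sigma_i>0$ from $Q$ in the same way. Consider the points
\[
p_i=\pi_i^{-1}(P_{i1},\dots,P_{id}),\qquad q_i=\sigma_i^{-1}(Q_{i1},\dots,Q_{id}).
\]
Since $1+p_i\cdot\one=\pi_i^{-1}$, the point $p_i$ determines the $i$th row of $P$, and likewise for $q_i$. It therefore suffices to show that $S=\{i:p_i\neq q_i\}$ is empty.

The expression $f(a)-f(b)-f'(b)(a-b)$ is linear in $f$ and vanishes when $f$ is affine. Taking $f(s)=(s+1)^4$ gives $B_4(a+1,b+1)=(B_4+4B_3+6B_2)(a,b)$. For $z\in\R^d$ and $u=z-\one$, we have $u_i+1=z_i$ and $(Pu)_i+1=\pi_i(1+p_i\cdot z)$. Hence
\[
(F_4+4F_3+6F_2)(z-\one)=\sum_i\Lambda_i\Bigl(z_i^4-4\pi_i^3z_i(1+p_i\cdot z)^3+3\pi_i^4(1+p_i\cdot z)^4\Bigr).
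\]
The same identity holds with $\sigma_i,q_i$ in place of $\pi_i,p_i$. When we subtract the two, the terms with $i\notin S$ cancel. Let $\psi_z(x)=(1+x\cdot z)^4$, so that $\partial_i\psi_z(x)=4z_i(1+x\cdot z)^3$. We obtain
\begin{equation}\label{eq:derived}
\sum_{i\in S}\Lambda_i\bigl(\pi_i^3\,\partial_i\psi(p_i)-\sigma_i^3\,\partial_i\psi(q_i)\bigr)
=3\sum_{i\in S}\Lambda_i\bigl(\pi_i^4\,\psi(p_i)-\sigma_i^4\,\psi(q_i)\bigr)
\end{equation}
for $\psi=\psi_z$ and every $z$. For each multi-index $\alpha$ with $|\alpha|\leq4$, the coefficient of $z^\alpha$ in $\psi_z$ is a nonzero multiple of $x^\alpha$. Thus \eqref{eq:derived} holds for all $\psi\in\Pol_4$. It has the form \eqref{eq:relation} with $a_i=\Lambda_i\pi_i^3\neq0$ and $b_i=-\Lambda_i\sigma_i^3\neq0$. By Lemma~\ref{lem:interp}, $S$ is empty.
\end{proof}

\begin{corollary}\label{cor:order}
The smallest order at which the $d$-dimensional Hawkes model is globally identifiable is $\min(d+1,4)$.
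\end{corollary}

\begin{proof}
For $d\geq3$, combine Theorem~\ref{thm:global} with Example~\ref{ex:cycle}. For $d=1$, the mean alone does not determine $P$, but $\Lambda$ and $F_2=\Lambda(1-P)^2u^2$ do.

For $d=2$, order two fails by Example~\ref{ex:two}. Suppose that $(\Lambda,P)$ and $(\Lambda,Q)$ have the same $F_2$ and $F_3$. Put $m=\frac12(P+Q)u$, $a=\frac12(P-Q)u$ and $y=u-m$. The map $u\mapsto y$ is invertible, so $a$ and $m$ are linear functions of $y$. By \eqref{eq:Bids}, the two equalities of forms become
\[
\sum_i\Lambda_ia_iy_i=0,\qquad\sum_i\Lambda_i(a_i^3-3a_iy_im_i)=0 .
\]
The first gives $a=(\alpha y_2,\beta y_1)$ for constants $\alpha,\beta$. Evaluating the second at $y=e_1$ and $y=e_2$ gives $\beta=\alpha=0$. Hence $P=Q$.
\end{proof}

\section{Generic Identifiability at Order Three}\label{sec:generic}

Fourth cumulants are harder to estimate than third ones, so it matters how often the ambiguity of Example~\ref{ex:cycle} occurs. In that example the baseline rates are all equal. We show that some algebraic coincidence among the baseline rates is always necessary, however special the branching matrix may be.

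\begin{theorem}\label{thm:generic}
Let $G\geq0$ be any $d\times d$ matrix with $\rho(G)<1$. There is a nonzero polynomial $f_G$ on $\R^d$ such that $(\mu,G)$ is identifiable at order three for every $\mu>0$ with $f_G(\mu)\neq0$.
\end{theorem}

We prove this in Appendix~\ref{app:generic}. If the theorem failed, a competing matrix would vary smoothly with $\mu$, and we could differentiate the equality of the cumulants. This step is modeled on tangency arguments for tensor decompositions \cite{CO}. A maximum principle then forces the competitor to equal $G$.

For a directed graph with edge set $E$, let $\Theta_E$ be the set of points of $\Theta$ whose graph has edge set exactly $E$. It is an open subset of $\R^d\times\R^E$.

\begin{corollary}\label{cor:graphs}
For every directed graph, all points of $\Theta_E$ outside a proper algebraic subset are identifiable at order three. At these points, $K_1,K_2,K_3$ determine both the graph and its weights.
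\end{corollary}

\begin{proof}
The set of nonidentifiable points of $\Theta_E$ is semialgebraic. By Theorem~\ref{thm:generic}, each of its slices with $G$ fixed has empty interior. So the set has empty interior, and it lies in a proper algebraic subset by fact (a) of Appendix~\ref{app:generic}.
\end{proof}

\section{The Rank of the Jacobian}\label{sec:jacobian}

An injective map can have a singular Jacobian, and at such points the usual asymptotic theory of moment estimators does not apply. In this section we find all of these points for $\varphi_{\leq4}$. As with the modified Jacobian of \cite{Recke}, we first remove an invertible factor, here by means of Proposition~\ref{prop:legendre}. The Jacobian is taken with respect to all $d+d^2$ entries of $(\mu,G)$. This makes sense on all of $\Theta$, since $\varphi_{\leq n}$ is rational and regular there.

\begin{definition}
Two distinct vertices $i$ and $j$ are \emph{twins} if the vectors $(\mu_i,g_{i1},\dots,g_{id})$ and $(\mu_j,g_{j1},\dots,g_{jd})$ are proportional.
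\end{definition}

Since $\Lambda_i=\mu_i+(G\Lambda)_i$, the constant of proportionality must be $\Lambda_i/\Lambda_j$. So $i$ and $j$ are twins if and only if rows $i$ and $j$ of $P$ are equal.

\begin{theorem}\label{thm:jacobian}
For every $n\geq4$ and at every point of $\Theta$, the Jacobian of $\varphi_{\leq n}$ has rank $d+d^2-\tau$, where $\tau$ is the number of unordered pairs of twins.
\end{theorem}

The proof is in Appendix~\ref{app:jacobian}. In particular, cumulants beyond the fourth never increase the rank.

\begin{example}
Two vertices without incoming edges are always twins. For independent Poisson processes, where $G=0$, the rank drops by $\binom d2$. These points are nevertheless identifiable by Theorem~\ref{thm:global}, which therefore could not have been obtained from a rank computation.
\end{example}

\section{Binned Counts and Noisy Time Stamps}\label{sec:binned}

Suppose that every event is shifted by an independent error whose unknown law depends only on its type. Suppose also that we observe only the numbers of shifted events in consecutive bins of a fixed width $\Delta>0$. We may let $T$ run through multiples of $\Delta$ in \eqref{eq:Kn}. Proposition~\ref{prop:recursion} and Theorem~\ref{thm:global} then give the following.

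\begin{corollary}
For any bin width, any kernel shapes and any error laws, the distribution of the observed counts determines $(\mu,G)\in\Theta$.
\end{corollary}

To obtain an estimator, merge the bins into $m$ consecutive windows of length $H$. Let $\widehat K_n$ be $H^{-1}$ times the $n$th cumulant tensor of the empirical distribution of the $m$ count vectors. The next result, proved in Appendix~\ref{app:binned}, is an analogue of the consistency theorem of \cite{Achab} that needs no identification hypothesis.

\begin{proposition}\label{prop:consistent}
Let $\Theta_0\subset\Theta$ be a compact set containing the true parameter $\vartheta$. Let $\widehat\vartheta$ be a measurable minimizer over $\Theta_0$ of $\|\varphi_{\leq4}(\cdot)-(\widehat K_1,\dots,\widehat K_4)\|$. If $H\to\infty$ and $H^2/m\to0$, then $\widehat\vartheta\to\vartheta$ in probability.
\end{proposition}

\section{Discussion}

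We have shown that a Hawkes network can be recovered from long-run fluctuations of its event counts, with no information on timing. Cumulants up to order four always suffice. Cumulants up to order three suffice for every branching matrix at generic baseline rates, but not at all parameters once $d\geq3$.

Three questions are not answered here. First, the NPHC algorithm saves computation by using only the entries $(K_3)_{iij}$. Example~\ref{ex:cycle} applies to this reduced set, but Theorem~\ref{thm:generic} uses the whole tensor, and we do not know whether the reduced set is generically sufficient. Second, our proof of Theorem~\ref{thm:global} uses that all baseline rates are nonzero. A vanishing rate moves a point of Lemma~\ref{lem:interp} to infinity, and that case needs a different argument. Third, we have assumed that all event types are observed. It would be useful to know whether order four also gives global identifiability in the presence of a latent common signal, as in \cite{JungLee}.

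\begin{thebibliography}{99}

\bibitem{Achab} M.~Achab, E.~Bacry, S.~Ga\"iffas, I.~Mastromatteo and J.-F.~Muzy. Uncovering causality from multivariate Hawkes integrated cumulants. \emph{J. Mach. Learn. Res.} 18(192):1--28, 2018.

\bibitem{ABMR} M.~Achab, E.~Bacry, J.-F.~Muzy and M.~Rambaldi. Analysis of order book flows using a nonparametric estimation of the branching ratio matrix. arXiv:1706.03411, 2017.

\bibitem{BMM} E.~Bacry, I.~Mastromatteo and J.-F.~Muzy. Hawkes processes in finance. \emph{Market Microstructure and Liquidity} 1, 2015.

\bibitem{BacryMuzy} E.~Bacry and J.-F.~Muzy. First- and second-order statistics characterization of Hawkes processes and non-parametric estimation. \emph{IEEE Trans. Inform. Theory} 62, 2016.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{BT} C.~Bordenave and G.~L.~Torrisi. Large deviations of Poisson cluster processes. \emph{Stoch. Models} 23, 2007.

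\bibitem{CheyssonLang} F.~Cheysson and G.~Lang. Spectral estimation of Hawkes processes from count data. \emph{Ann. Statist.} 50, 2022.

\bibitem{CO} L.~Chiantini and G.~Ottaviani. On generic identifiability of 3-tensors of small rank. \emph{SIAM J. Matrix Anal. Appl.} 33, 2012.

\bibitem{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{EDD} M.~Eichler, R.~Dahlhaus and J.~Dueck. Graphical modeling for multivariate Hawkes processes with nonparametric link functions. \emph{J. Time Series Anal.} 38, 2017.

\bibitem{EGH} D.~Eisenbud, M.~Green and J.~Harris. Cayley--Bacharach theorems and conjectures. \emph{Bull. Amer. Math. Soc.} 33, 1996.

\bibitem{Hawkes} A.~G.~Hawkes. Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} 58, 1971.

\bibitem{HawkesOakes} A.~G.~Hawkes and D.~Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11, 1974.

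\bibitem{JHR} S.~Jovanovi\'c, J.~Hertz and S.~Rotter. Cumulants of Hawkes point processes. \emph{Phys. Rev. E} 91, 042802, 2015.

\bibitem{JungLee} J.~Jung and K.~Lee. Common signals, spurious cross-excitation, and identification in multivariate Hawkes processes. arXiv:2610.19428, 2026.

\bibitem{KLM} R.~S.~Karim, R.~J.~A.~Laeven and M.~Mandjes. Compound multivariate Hawkes processes: large deviations and rare event simulation. arXiv:2211.16848, 2022.

\bibitem{Kingman} J.~F.~C.~Kingman. \emph{Poisson Processes}. Oxford University Press, 1993.

\bibitem{LuoRobeva} Q.~Luo and E.~Robeva. Structural identifiability in non-Gaussian graphical discrete Lyapunov models. arXiv:2610.25935, 2026.

\bibitem{Ogata} Y.~Ogata. Statistical models for earthquake occurrences and residual analysis for point processes. \emph{J. Amer. Statist. Assoc.} 83, 1988.

\bibitem{Pernice} V.~Pernice, B.~Staude, S.~Cardanobile and S.~Rotter. How structure determines correlations in neuronal networks. \emph{PLoS Comput. Biol.} 7, 2011.

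\bibitem{ReckeHansen} C.~O.~Recke and N.~R.~Hansen. Identifiability and estimation in continuous Lyapunov models. arXiv:2603.17142, 2026.

\bibitem{Recke} C.~O.~Recke, S.~Lumpp, N.~Kushnerchuk, J.~Oldekop, J.~Li, J.~I.~Coons and E.~Robeva. Identifiability in graphical discrete Lyapunov models. arXiv:2601.21818, 2026.

\bibitem{RWH} J.~Ren, Y.~Wang and B.~Huang. Causal representation meets stochastic modeling under generic geometry. arXiv:2602.05033, 2026.

\bibitem{Trouleau} W.~Trouleau, J.~Etesami, M.~Grossglauser, N.~Kiyavash and P.~Thiran. Cumulants of Hawkes processes are robust to observation noise. \emph{Proc. 38th ICML}, PMLR 139:10444--10454, 2021.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:recursion}]
Let $\xi^{[r]}_j(\theta)$ be the moment generating function of the counts in the first $r$ generations of a cluster of type $j$, with $\xi^{[0]}=\one$. The root has independent Poisson$(g_{ij})$ numbers of children of the types $i\in[d]$, so
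\[
\log\xi^{[r+1]}=\theta+G^T(\xi^{[r]}-\one).
\]
Let $v=(I-G^T)^{-1}\one>0$, so that $G^Tv=v-\one$. For small $\varepsilon>0$ we have $G^T(e^{\varepsilon v}-\one)\leq\varepsilon v-\frac\varepsilon2\one$. By induction, $\log\xi^{[r]}\leq\varepsilon v$ for all $r$ at $\theta=\frac\varepsilon2\one$. Monotone convergence shows that $\xi$ is finite at this $\theta$. Dominated convergence then gives \eqref{eq:recursion} for $\|\theta\|_\infty\leq\varepsilon/2$.

Let $C^{(j)}_i$ be the counting measure of the events of type $i$, shifted or not, in the cluster of an immigrant of type $j$ arriving at time $0$. The immigrants, marked by their clusters, form a Poisson process. By Campbell's theorem \cite{Kingman}, the joint cumulant of the sums of functions $f_1,\dots,f_n$ over a Poisson process is the integral of $f_1\cdots f_n$ against the intensity measure. For bounded intervals $A_1,\dots,A_n$, this gives
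\begin{equation}\label{eq:campbell}
\cum\bigl(N_{i_1}(A_1),\dots,N_{i_n}(A_n)\bigr)=\sum_j\mu_j\int_\R\E\prod_{r=1}^nC^{(j)}_{i_r}(A_r-s)\,ds .
\end{equation}
Take all $A_r=(0,T]$ and expand the product as a sum over $n$-tuples of events in the cluster. A tuple with times $t_1,\dots,t_n$ contributes $(T-\max_rt_r+\min_rt_r)_+$ to the integral over $s$. After division by $T$, this increases to $1$. By monotone convergence, the limit \eqref{eq:Kn} equals $\sum_j\mu_j\E[(Z^{(j)})^{\otimes n}]$, which does not depend on the event times.
\end{proof}

\section{Proofs for Section~\ref{sec:global}}\label{app:global}

We prove Lemma~\ref{lem:interp} and keep its notation. For a polynomial $\psi$, define $D\psi\in\R^X$ by
\[
(D\psi)(x)=\sum_{i\in S:\,p_i=x}a_i\,\partial_i\psi(x)+\sum_{i\in S:\,q_i=x}b_i\,\partial_i\psi(x).
\]
The left side of \eqref{eq:relation} is $\sum_{x\in X}(D\psi)(x)$, and $D(\psi\chi)=\psi D\chi+\chi D\psi$ on $X$. We compare two subspaces of $\R^X$:
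\[
\Vcal=\{\psi|_X:\psi\in\Pol_2,\ D\psi=0\},\qquad
\Wcal=\Bigl\{w:\sum_{x\in X}w(x)(D\psi)(x)=0\text{ for all }\psi\in\Pol_2\Bigr\}.
\]

\begin{lemma}\label{lem:isotropic}
If \eqref{eq:relation} holds for some $\gamma$, then $\dim\Vcal\leq\dim\Wcal$.
\end{lemma}

\begin{proof}
On $\R^X\times\R^X$, consider the symmetric bilinear form
\[
\langle(f,g),(\tilde f,\tilde g)\rangle=\sum_{x\in X}\bigl(f(x)\tilde g(x)+\tilde f(x)g(x)-\gamma(x)f(x)\tilde f(x)\bigr).
\]
It is a direct sum of $2\times2$ forms of determinant $-1$, so it is nondegenerate. Let $\mathcal U=\{(\psi|_X,D\psi):\psi\in\Pol_2\}$. Applying \eqref{eq:relation} to a product of two elements of $\Pol_2$ shows that $\mathcal U\subseteq\mathcal U^\perp$. Hence $\dim\mathcal U\leq|X|$.

The projection of $\mathcal U$ to the second factor has kernel $\Vcal\times\{0\}$. Its image is $D(\Pol_2)$, which has dimension $|X|-\dim\Wcal$. Thus $\dim\Vcal+|X|-\dim\Wcal\leq|X|$.
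\end{proof}

Write $p_{ij}$ and $q_{ij}$ for the $j$th coordinates of $p_i$ and $q_i$. Put $\delta_{ij}=p_{ij}-q_{ij}$ for $i\in S$, and $\delta_{ij}=0$ for $i\notin S$. Let $\Gamma$ be the undirected graph on $S$ in which distinct $i,j$ are adjacent if
\[
\{p_i,q_i\}\cap\{p_j,q_j\}\neq\emptyset\qquad\text{or}\qquad\delta_{ij}\delta_{ji}\neq0 .
\]
We call a connected component $C$ of $\Gamma$ a \emph{block} if, for all $i\in C$ and $j\in[d]$,
\begin{equation}\label{eq:block}
\delta_{ij}\neq0\quad\Longrightarrow\quad j\in C\setminus\{i\}\ \text{ and }\ \delta_{ji}\neq0 .
\end{equation}
Let $r\geq0$ be the number of blocks. The next two lemmas do not assume \eqref{eq:relation}.

\begin{lemma}\label{lem:upper}
We have $\dim\Wcal\leq r$.
\end{lemma}

\begin{proof}
Let $w\in\Wcal$. Taking $\psi=x_i$ for $i\in S$ gives
\[
c_i:=a_iw(p_i)=-b_iw(q_i).
\]
Since $a_i,b_i\neq0$, the numbers $c_i$ determine $w$. Moreover, $c_i$, $w(p_i)$ and $w(q_i)$ are either all zero or all nonzero. Put $c_i=0$ for $i\notin S$. Taking $\psi=x_ix_j$ gives
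\begin{equation}\label{eq:skew}
c_i\delta_{ij}+c_j\delta_{ji}=0\qquad\text{for all }i,j\in[d],\text{ including }i=j .
\end{equation}
For either kind of adjacency in $\Gamma$, it follows that adjacent $i,j$ satisfy $c_i=0$ if and only if $c_j=0$. So on each component, $c$ vanishes everywhere or nowhere.

Suppose that $c$ vanishes nowhere on a component $C$, and let $i\in C$ with $\delta_{ij}\neq0$. By \eqref{eq:skew}, we have $j\neq i$ and $c_j\delta_{ji}\neq0$. Hence $j\in S$ and $j$ is adjacent to $i$. This shows that $C$ is a block. Therefore, if $c$ vanishes at one chosen index in each block, then $w=0$. These are $r$ linear conditions.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\dim\Vcal\geq r+1$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the blocks. For a block $C$, let $X_C=\bigcup_{i\in C}\{p_i,q_i\}$. Suppose that $j,l\in U$ are equal or lie in different blocks. By \eqref{eq:block}, we have $p_{jl}=q_{jl}$ and $p_{lj}=q_{lj}$. Define
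\[
\psi_{jl}(x)=(x_j-p_{lj})(x_l-p_{jl}).
\]
Then $\partial_j\psi_{jl}$ vanishes at $p_j$ and $q_j$, the derivative $\partial_l\psi_{jl}$ vanishes at $p_l$ and $q_l$, and all other partial derivatives are zero. Thus $D\psi_{jl}=0$ and $\psi_{jl}|_X\in\Vcal$. Let $\Vcal_0\subseteq\Vcal$ be spanned by the constant function $1$ and the functions $\psi_{jl}|_X$ with $j,l$ in different blocks.

Call a block $C$ \emph{flat} if, for every $l\in U\setminus C$, the coordinate $x_l$ is constant on $X_C$. Let $r_1$ be the number of flat blocks and $r_2=r-r_1$.

\medskip
\textbf{Step 1:} $\dim\Vcal\geq\dim\Vcal_0+r_1$.

Let $C$ be flat. We claim that every element of $\Vcal_0$ is constant on $X_C$. This is clear for $\psi_{jl}$ if $j,l\notin C$. If $j\in C$ and $l\notin C$, then $x_l=p_{jl}$ on $X_C$, so $\psi_{jl}=\psi_{lj}$ vanishes there. This proves the claim.

Now choose $j\in C$ and put $\psi_C=\psi_{jj}=(x_j-p_{jj})^2$. Since $p_j\neq q_j$, there is an $i$ with $\delta_{ji}\neq0$. By \eqref{eq:block}, we have $i\in C$ and $p_{ij}\neq q_{ij}$. So $\psi_C$ vanishes at $p_j$ but not at both $p_i$ and $q_i$, and it is not constant on $X_C$. On the other hand, $\psi_C$ is constant on $X_{C'}$ for every other flat block $C'$. Restricting to each flat block in turn shows that the $r_1$ functions $\psi_C|_X$ are linearly independent modulo $\Vcal_0$.

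\medskip
\textbf{Step 2:} $\dim\Vcal_0\geq r_2+1$.

Define $T:\R^X\to\R^U$ by $(Tf)_i=f(p_i)-f(q_i)$. The constant function $1\in\Vcal_0$ is nonzero and lies in the kernel of $T$, so it suffices to show that $\dim T(\Vcal_0)\geq r_2$. Let $j\in C$ and $l\in C'$ for different blocks $C$ and $C'$. By \eqref{eq:block}, the vector $T\psi_{jl}$ is supported in $C\cup C'$, and
\begin{equation}\label{eq:T}
(T\psi_{jl})_i=\delta_{ij}\,(p_{il}-p_{jl})\qquad\text{for }i\in C .
\end{equation}

Let $C$ be a block that is not flat, and choose $l\in U\setminus C$ such that $x_l$ is not constant on $X_C$. We have $p_{il}=q_{il}$ for every $i\in C$. Since $C$ is connected, there are adjacent $i,j\in C$ with $p_{il}\neq p_{jl}$. The pairs $\{p_i,q_i\}$ and $\{p_j,q_j\}$ are then disjoint, so adjacency means that $\delta_{ij}\delta_{ji}\neq0$. By \eqref{eq:T}, the vector $T\psi_{jl}$ is nonzero at $i$ and zero at $j$, while $T\psi_{il}$ is zero at $i$ and nonzero at $j$. Hence the projection of $T(\Vcal_0)$ to $\R^C$ has dimension at least two.

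Choose a basis of $T(\Vcal_0)$ from among the vectors $T\psi_{jl}$ that span it. Every block that is not flat meets the supports of at least two basis vectors. The support of each basis vector meets at most two blocks. Counting incidences gives $2\dim T(\Vcal_0)\geq2r_2$.

\medskip
The two steps together give $\dim\Vcal\geq r_1+r_2+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
If \eqref{eq:relation} held, Lemmas~\ref{lem:isotropic}, \ref{lem:upper} and \ref{lem:lower} would give $r+1\leq\dim\Vcal\leq\dim\Wcal\leq r$, a contradiction.
\end{proof}

\section{Proofs for Section~\ref{sec:generic}}\label{app:generic}

We use the following standard facts about semialgebraic sets \cite{BCR,vdD}.
\begin{enumerate}
\item[(a)] Projections of semialgebraic sets are semialgebraic. A semialgebraic subset of $\R^k$ with empty interior lies in the zero set of a nonzero polynomial.
\item[(b)] If the projection of a semialgebraic set $Y\subseteq\R^k\times\R^l$ to $\R^k$ has nonempty interior, then $Y$ contains the graph of a $C^1$ map defined on a nonempty open subset of $\R^k$. This follows from semialgebraic choice and $C^1$ cell decomposition.
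\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $G$. By Proposition~\ref{prop:legendre}, the map $\varphi_{\leq3}$ is rational. So the set of $\mu>0$ for which $(\mu,G)$ is not identifiable at order three is semialgebraic. By (a), it suffices to show that this set has empty interior.

Suppose that it does not, and use $\Lambda=(I-G)^{-1}\mu$ as the coordinate. A competing point $(\mu',G')$ has the same $\Lambda$, so $\mu'=(I-G')\Lambda$ and necessarily $G'\neq G$. By (b), we can choose a competitor $G'=G'(\Lambda)$ that is $C^1$ on a nonempty open set. We write the equality of the forms $F_2$ and $F_3$ in the variable $x=Lu$:
\begin{equation}\label{eq:family}
\sum_i\Lambda_i^{1-k}\Bigl[B_k\bigl(x_i,(Gx)_i\bigr)-B_k\bigl(x_i,(G'(\Lambda)x)_i\bigr)\Bigr]=0,\qquad k=2,3 .
\end{equation}
This holds for all $x\in\R^d$ and all $\Lambda$ in the open set.

Fix such a $\Lambda$ and an index $j$. Let $P=L^{-1}GL$ and $Q=L^{-1}G'L$. We differentiate \eqref{eq:family} with respect to $\Lambda_j$, keeping $x$ fixed, and then substitute $x=Lu$. By \eqref{eq:Bids} and homogeneity, we get
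\begin{equation}\label{eq:tangent}
B_k\bigl(u_j,(Pu)_j\bigr)-B_k\bigl(u_j,(Qu)_j\bigr)=k\sum_i(Qu)_i^{k-2}\,(u-Qu)_i\,\eta_i,\qquad k=2,3,
\end{equation}
where $\eta=(\partial G'/\partial\Lambda_j)Lu$ does not depend on $k$.

Now take $u=(I-Q)^{-1}e_j=\sum_{n\geq0}Q^ne_j\geq0$. Put $r=(Qu)_j\geq0$, so that $u_j=1+r$, and put $w=(I-P)u$. Since $u-Qu=e_j$, only the term $i=j$ remains on the right of \eqref{eq:tangent}. The two equations read
\[
w_j^2-1=2\eta_j,\qquad w_j^2\bigl(3(1+r)-2w_j\bigr)-(1+3r)=3r\eta_j .
\]
Eliminating $\eta_j$ yields
\begin{equation}\label{eq:positive}
\tfrac32\,r\,(1-w_j^2)+(1-w_j)^2(1+2w_j)=0 .
\end{equation}

We next show that $0<w_j\leq1$. The equality of the forms $F_2$ at $u$ gives
\begin{equation}\label{eq:norm}
\sum_i\Lambda_iw_i^2=\Lambda_j,
\end{equation}
so $w_j\leq1$. The matrices $P$ and $Q$ are nonnegative with row sums less than one. For $i\neq j$ we have $u_i=(Qu)_i<\max_lu_l$, so the maximum of $u$ is attained at $j$. Hence $(Pu)_j<u_j$, which means that $w_j>0$.

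Both terms of \eqref{eq:positive} are therefore nonnegative, and the second one forces $w_j=1$. By \eqref{eq:norm}, it follows that $w=e_j$, that is, $(I-P)(I-Q)^{-1}e_j=e_j$. Since $j$ was arbitrary, $P=Q$. This contradicts $G'\neq G$.
\end{proof}

\section{Proofs for Section~\ref{sec:jacobian}}\label{app:jacobian}

\begin{proof}[Proof of Theorem~\ref{thm:jacobian}]
By Proposition~\ref{prop:legendre}, we may compute the kernel of the differential of $(\Lambda,P)\mapsto(\Lambda,F_2,\dots,F_n)$ instead. A kernel vector has the form $(0,\dot P)$. Put
\[
y=(I-P)u,\qquad M=P(I-P)^{-1},\qquad W=L\dot P(I-P)^{-1}.
\]
The map $\dot P\mapsto W$ is a linear isomorphism, and two rows of $M$ agree exactly when the corresponding vertices are twins. By \eqref{eq:Bids}, the kernel is defined by the polynomial identities
\[
\sum_{i,j}W_{ij}\,y_iy_j\,(My)_i^{\,s}=0,\qquad s=0,\dots,n-2 .
\]
The identity for $s=0$ says that $W$ is skew-symmetric. The others then become
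\begin{equation}\label{eq:kernel}
\sum_{i<j}W_{ij}\,y_iy_j\bigl((My)_i^{\,s}-(My)_j^{\,s}\bigr)=0,\qquad s=1,\dots,n-2 .
\end{equation}
Every skew-symmetric matrix supported on pairs of twins satisfies \eqref{eq:kernel}, and these matrices form a space of dimension $\tau$.

Conversely, let $W$ be skew-symmetric and satisfy \eqref{eq:kernel} for $s=1,2$. For $i\neq j$ and any $l$, put $c_{ij,l}=W_{ij}(M_{il}-M_{jl})$, which is symmetric in $i$ and $j$. We must show that all $c_{ij,l}$ vanish. For $s=1$, the coefficient of $y_i^2y_j$ gives
\begin{equation}\label{eq:k1}
c_{ij,i}=W_{ij}(M_{ii}-M_{ji})=0 ,
\end{equation}
and for distinct $i,j,l$ the coefficient of $y_iy_jy_l$ gives
\begin{equation}\label{eq:k2}
c_{ij,l}+c_{il,j}+c_{jl,i}=0 .
\end{equation}
For $s=2$, the coefficient of $y_iy_jy_l^2$ gives
\[
W_{ij}(M_{il}^2-M_{jl}^2)+2W_{il}(M_{ij}M_{il}-M_{lj}M_{ll})+2W_{jl}(M_{ji}M_{jl}-M_{li}M_{ll})=0 .
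\]
By \eqref{eq:k1}, we have $W_{il}M_{il}=W_{il}M_{ll}$ and $W_{jl}M_{jl}=W_{jl}M_{ll}$. So the last two terms add up to $2M_{ll}(c_{il,j}+c_{jl,i})$. Using \eqref{eq:k2}, we obtain
\begin{equation}\label{eq:k3}
c_{ij,l}\,(M_{il}+M_{jl}-2M_{ll})=0 .
\end{equation}
Suppose that $c_{ij,l}\neq0$. By \eqref{eq:k2}, after possibly exchanging $i$ and $j$, we have $W_{il}\neq0$. Then $M_{il}=M_{ll}$ by \eqref{eq:k1}, and so $M_{jl}=M_{ll}$ by \eqref{eq:k3}. This gives $c_{ij,l}=0$, a contradiction. Hence the kernel has dimension exactly $\tau$.
\end{proof}

\section{Proofs for Section~\ref{sec:binned}}\label{app:binned}

\begin{proof}[Proof of Proposition~\ref{prop:consistent}]
Assume $H\geq1$, and let $N$ denote the shifted process. The vectors
\[
Y_t=H^{-1/2}\bigl(N((tH-H,tH])-H\Lambda\bigr),\qquad t\in\mathbb Z,
\]
form a centered stationary sequence. By \eqref{eq:campbell}, their joint cumulants are nonnegative. Summing \eqref{eq:campbell} over the windows gives, for $n\geq2$,
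\[
\sum_{t_2,\dots,t_n\in\mathbb Z}\cum(Y_{0,i_1},Y_{t_2,i_2},\dots,Y_{t_n,i_n})=H^{1-n/2}(K_n)_{i_1\dots i_n}.
\]
So for $n\leq8$ these sums, and each of their terms, are bounded uniformly in $H$.

Let $f$ be a monomial of degree at most four. By the moment--cumulant formula, $\mathrm{Cov}(f(Y_0),f(Y_t))$ is a sum of a bounded number of products of such cumulants, and in each product at least one cumulant involves factors of both $f(Y_0)$ and $f(Y_t)$. Summing that cumulant over $t$ and bounding the others shows that $\sum_t|\mathrm{Cov}(f(Y_0),f(Y_t))|$ is bounded uniformly in $H$. Hence the empirical moments of $Y_1,\dots,Y_m$ of order at most four differ from their expectations by $O_P(m^{-1/2})$. The expectations are bounded, and cumulants are polynomials in moments. So the empirical cumulants also differ from the cumulants of $Y_0$ by $O_P(m^{-1/2})$. Undoing the centering and scaling gives
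\[
\widehat K_n-H^{-1}\cum_n\bigl(N((0,H])\bigr)=O_P\bigl(H^{n/2-1}m^{-1/2}\bigr),\qquad n\leq4 .
\]
Since $H^2/m\to0$ and $H\to\infty$, Proposition~\ref{prop:recursion} shows that $\widehat K=(\widehat K_1,\dots,\widehat K_4)$ converges to $\varphi_{\leq4}(\vartheta)$ in probability.

By the definition of $\widehat\vartheta$, we have $\|\varphi_{\leq4}(\widehat\vartheta)-\varphi_{\leq4}(\vartheta)\|\leq2\|\widehat K-\varphi_{\leq4}(\vartheta)\|$. By Theorem~\ref{thm:global}, $\varphi_{\leq4}$ is a continuous injection on the compact set $\Theta_0$, so its inverse on the image is continuous. Therefore $\widehat\vartheta\to\vartheta$ in probability.
\end{proof}

\end{document}
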